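\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title[Cremona orbits of points in projective space]
{The geometry of Cremona orbits of points in projective space: density, scrolls, Veronese surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\def\PP{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Scr{\mathcal{S}}
\def\Ver{\mathcal{V}}
\let\mc\mathcal
\let\wt\widetilde

\begin{document}

\begin{abstract}
Permutations and the standard Cremona involution generate a birational action of a Weyl group, discovered by Coble, on the moduli space of $n$ ordered points in projective space. We study the Zariski closures of its orbits when the group is of indefinite type.

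For $n\ge10$ points in the plane that do not lie on a cubic, we show that the orbit is either dense or has closure of dimension at most $9$. It is dense as soon as nine of the points lie on a smooth cubic and do not form a Halphen set.

In all higher dimensions we determine the orbit closure under an explicit non-degeneracy condition on the nine-point minors of the configuration. The orbit is dense unless the points lie on a rational normal surface scroll (or a limit of such), or the points or their Gale dual lie on a Veronese surface. In each exceptional case the orbit is dense in the corresponding locus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the space
\[
P(a,b)\subset(\PP^{a-1})^{a+b}/\!/\mathrm{SL}(a),\qquad a,b\ge3,
\]
of $n=a+b$ ordered points in linearly general position in $\PP^{a-1}$. Place the first $a$ points at the coordinate points. A configuration is then an $a\times b$ matrix with no vanishing subdeterminant, taken up to scaling of rows and columns, and Gale duality $P(a,b)\cong P(b,a)$ is transposition. Inverting every entry is the standard Cremona transformation $s_0$ centered at the first $a$ points. Coble found that $s_0$ and $\mathfrak S_n$ generate a birational action of the Weyl group $W=W(a,b)$ of type $T_{2,a,b}$ (see \cite{Co,DO,Mu}).

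This group is finite, affine or indefinite according as $(a-2)(b-2)$ is less than, equal to or greater than $4$. The space of eight points in $\PP^3$, studied by Howard, Millson, Snowden and Vakil \cite{HMSV}, is one of the three affine cases. All but finitely many cases are indefinite. For these we ask which algebraic properties of a configuration survive every Cremona transformation, or equivalently, what the orbit closures are. The results fall into three parts.
\begin{enumerate}
\item[(A)] In \S\ref{s:sakai}--\ref{s:free} we study how the translations attached to eight points in $\PP^3$, or nine points in $\PP^2$, move the remaining points. Each of these moves freely on a surface, unless an isomorphism of surfaces ties it to another one.
\item[(B)] In \S\ref{s:plane} we treat nine points in $\PP^3$ and any number of points in $\PP^2$.
\item[(C)] In \S\ref{s:links}--\ref{s:main} we pass from nine points in $\PP^3$ to all dimensions.
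\end{enumerate}
No computer calculation is used.

\subsection{Notation}
We work over $\C$. A configuration $x$ is \emph{unnodal} if it stays in linearly general position under every sequence of permutations and Cremona moves $s_0$. These are the configurations whose whole orbit $Wx$ is defined. A \emph{minor} of $x$ is obtained by projecting from some of the points and deleting some others. After reordering the points it is a submatrix, and its \emph{type} is the size of that submatrix. An irreducible closed subvariety $Z\subset P(a,b)$ is \emph{periodic} if it contains an unnodal point and is preserved by a subgroup of finite index in $W$. Every component of an orbit closure is periodic.

\subsection{Main results}\label{ss:results}
Nine points in $\PP^2$ are \emph{good} if they lie on a smooth cubic $C$ and $\delta=\mc O_C(3H-\sum p_i)$ has infinite order. Eight points in $\PP^3$ are \emph{good} if they lie on a smooth elliptic quartic $C$ and $\delta=\mc O_C(2H-\sum p_i)$ has infinite order.

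\begin{theorem}\label{t:plane}
Let $x$ be an unnodal configuration of $n\ge10$ points in $\PP^2$ that do not all lie on a cubic.
\begin{enumerate}
\item[(a)] The orbit $Wx$ is Zariski dense, or its closure has dimension at most $9$.
\item[(b)] If some nine of the points are good, then $Wx$ is Zariski dense.
\end{enumerate}
\end{theorem}

We prove (a) for all periodic subvarieties. In that form the bound is sharp: the sets of ten nodes of rational sextics form an invariant subvariety of dimension $9$.

Now let $a,b\ge4$. A minor of type $(4,5)$ or $(5,4)$ is called \emph{basic}. Up to Gale duality it consists of nine points in $\PP^3$. It is \emph{ordinary} if, in some order, the first eight points are good, the ninth is not on $C$, the quadric through all nine is smooth, and the blow-up of this quadric at the first eight points contains no $(-2)$-curve.

Let $\Scr(a,b)$ be the closure of the set of configurations lying on a smooth rational normal surface scroll. Let $\Ver(6,b)$ be the closure of the set of configurations lying on a Veronese surface in $\PP^5$, and let $\Ver^*(a,6)$ be the Gale dual of $\Ver(6,a)$.

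\begin{theorem}\label{t:main}
Let $a,b\ge4$ and $n\ge9$. Let $x\in P(a,b)$ be unnodal, and suppose that its basic minors are ordinary. Then the Zariski closure of $Wx$ is one of the following varieties, and each of them occurs.
\begin{center}\rm
\begin{tabular}{c|c}
orbit closure & dimension\\ \hline
$P(a,b)$ & $(a-1)(b-1)$\\
$\Scr(a,b)$ & $2n-6$\\
$\Ver(6,b)$, if $a=6$ & $2n-8$\\
$\Ver^*(a,6)$, if $b=6$ & $2n-8$
\end{tabular}
\end{center}
More generally, these are the only periodic subvarieties of $P(a,b)$ that map dominantly to the moduli space of every basic minor.
\end{theorem}

For $n=9$ the first two rows coincide. For $n\ge10$ all the rows are different.

\subsection{What is not proved}
We do not classify all orbit closures. Some hypothesis on the minors is needed in Theorem~\ref{t:main}: points on an elliptic normal curve, and points on a quadric cone in $\PP^3$, form further invariant loci. We do not classify finite orbits, and we do not describe the closures of dimension at most $9$ in Theorem~\ref{t:plane}. We expect the following.

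\begin{conj}
Let $W$ be indefinite and $a\le b$. An infinite orbit is Zariski dense unless $a=3$ and the points lie on a cubic, or $a\ge4$ and the orbit lies in $\Scr$, $\Ver$ or $\Ver^*$.
\end{conj}

\subsection{Earlier work, and other manifestations of this action}
The closest result is that of Cantat and Dolgachev \cite{CD}, who classify the finite orbits in the plane. They remark that their methods do not extend to higher dimension, where the known examples are surveyed in \cite{Do}. Very general configurations are studied in \cite{Hi,Ko} for the plane and in \cite{Ga} for eight points in $\PP^3$. On configurations lying on a cubic the action becomes linear, see \cite{Mc}. The behavior of points on a Veronese surface under Gale duality was already studied by Coble \cite{Co2}. We know of no earlier classification of infinite orbit closures off the curves of genus one.

The translations in $W(3,6)$ are Sakai's elliptic Painlev\'e equations \cite{Sa}. Takenawa \cite{Ta} studied the translations in $W(4,4)$ by restricting them to the quadrics through the eight points, and we do the same. Proposition~\ref{p:free} is in the spirit of the theorem of Nagloo and Pillay \cite{NP} on algebraic relations between Painlev\'e transcendents. The idea of controlling a large group through its parabolic subgroups is familiar from surface dynamics, see \cite{CDu}.

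Lesieutre \cite{Le} used Cremona orbits of eight points in $\PP^3$ to produce infinitely many derived equivalent threefolds, since $s_0$ is there a composite of flops. Whenever Theorem~\ref{t:main} gives a dense orbit in $P(4,b)$, the blow-ups derived equivalent to the given one are therefore Zariski dense in moduli.

\subsection{Relation to the eight-point case}
Three constructions relate spaces of points in \cite{HMSV}: Gale duality, the Segre map, and the Veronese map. The locus $\Scr(4,b)$ is the image of their Segre map, applied to $n$ points, and Lemma~\ref{l:loci} extends that map to all $a$. Theorem~\ref{t:main} says that constructions of these three kinds account for every invariant locus with general basic minors. The pencil of quadrics through eight points, which underlies the contraction of the secant variety in \cite{HMSV}, is also the main tool here.

\section{Preliminaries on the Cremona action}

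\subsection{Roots and minors}
See \cite[Ch.~VI]{DO} and \cite{Mu} for the following facts. Let $X_x$ be the blow-up of $\PP^{a-1}$ at the points of $x$. Its Picard group has an orthogonal basis $h,e_1,\dots,e_n$ for the form with $h^2=a-2$ and $e_i^2=-1$. The roots $\alpha_0=h-e_1-\dots-e_a$ and $\alpha_i=e_i-e_{i+1}$ are a basis of a lattice $L$ of discriminant $\pm((a-2)(b-2)-4)$. The line orthogonal to $L$ is spanned by
\[
\kappa=ah-(a-2)\textstyle\sum e_i .
\]
The group $W$ is generated by the reflections in the $\alpha_i$. For $x$ unnodal and $w\in W$ there is a Cremona transformation $\phi_w$ that lifts to an isomorphism in codimension one $X_x\dashrightarrow X_{wx}$ inducing $w$ on Picard groups. On $P(a,b+1)$ we have $w(x,p)=(wx,\phi_w(p))$.

Let $M$ be the minor obtained by projecting from a set $I$ and deleting a set $D$. Its root lattice $L_M\subset L$ is spanned by the roots $e_i-e_j$ with $i,j\notin I\cup D$ and the roots $h-\sum_{j\in J}e_j$ with $|J|=a$, $I\subset J$, $J\cap D=\emptyset$. Its Weyl group $W_M$ is a subgroup of $W$, and passing to any minor that contains $M$ is $W_M$-equivariant. In particular minors of unnodal configurations are unnodal. Gale duality is $W$-equivariant and exchanges projection with deletion. It identifies the root lattices by $e_i-e_j\mapsto e_j-e_i$ and $h-\sum_Je_j\mapsto h-\sum_{J^c}e_j$.

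A column outside $M$ gives a point of the projective space of $M$. A row outside $M$ gives a point of the projective space of the Gale dual of $M$. We call both \emph{extra points}, and write $M+p$ for the minor enlarged by an extra point $p$.

If $W_M$ is affine, with null root $f$, it contains the \emph{translations}
\begin{equation}\label{e:transl}
t_v(\xi)=\xi+(\xi\cdot f)v-\bigl(\xi\cdot v+\tfrac12v^2(\xi\cdot f)\bigr)f,\qquad v\in L_M .
\end{equation}
The formula shows that a vector with finite orbit under the translations is orthogonal to $f$, and then to all of $L_M$.

\subsection{The scroll and Veronese loci}

\begin{lemma}\label{l:loci}
Let $a,b\ge4$ and $n\ge9$.
\begin{enumerate}
\item[(a)] $\Scr(a,b)$ is the closure of the set of matrices $\bigl((s_j-s_i)/(t_j-t_i)\bigr)_{i\le a<j}$. Hence it is irreducible of dimension at most $2n-6$, and its Gale dual is $\Scr(b,a)$.
\item[(b)] $\Ver(6,b)$ is irreducible of dimension at most $2n-8$. Nine general points on a Veronese surface lie on only finitely many Veronese surfaces.
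\item[(c)] $\Scr$, $\Ver$ and $\Ver^*$ are $W$-invariant and periodic, and they dominate the moduli space of every basic minor.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $a$ general points on a smooth scroll with hyperplane class $H$ and ruling $R$, and blow them up. Since $h^0(H+R)=a+2$, the system $|H+R-\sum e_i|$ is a pencil. Let $s$ be a coordinate on it and $t$ a coordinate on $|R|$. Its member $(R-e_i)+(H-\sum_{k\ne i}e_k)$ has some coordinate $s_i$, and the ruling through $p_i$ has some coordinate $t_i$. Comparing divisors shows that the homogeneous coordinates on the scroll are, up to scaling, $(s-s_i)/(t-t_i)$.

Conversely, after clearing denominators these functions are forms of bidegree $(1,a-1)$ on $\PP^1\times\PP^1$ with $a$ base points. For general $s_i,t_i$ they parametrize a nondegenerate surface of degree at most $a-2$, ruled by lines and containing the coordinate points. This is a smooth scroll or a limit of smooth scrolls. Finally, M\"obius transformations of $s$ and of $t$ only rescale rows and columns.

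(b) The first statement holds because $\Ver(6,b)$ is dominated by $P(3,n-3)$. By Goppa duality \cite{EP}, the Gale dual of nine general points on a plane cubic lies on an elliptic normal sextic in $\PP^5$. A square root of its hyperplane bundle puts the sextic on a Veronese surface. So the Veronese map $P(3,6)\dashrightarrow P(6,3)$ is dominant, and hence generically finite. (This is due to Coble \cite{Co2}.)

(c) Invariance under $\mathfrak S_n$ is clear. On $\Scr$, the involution $s_0$ exchanges $s$ and $t$. On a Veronese surface, the class $5h-4\sum_{i\le6}e_i$ defining $s_0$ restricts to twice the homaloidal class of quintics with six double points, so the image is again a Veronese surface. Thus each generator acts birationally on each locus, and a very general point of the locus is unnodal. Nine general points in $\PP^3$ lie on a quadric, so $\Scr(4,5)=P(4,5)$, and then $\Scr(5,4)=P(5,4)$ by (a). Projecting a scroll or a Veronese surface from general points on it gives a smooth cubic scroll in $\PP^4$ and a smooth quadric in $\PP^3$. This proves the dominance.
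\end{proof}

\subsection{Generic points}\label{ss:generic}
From now on $Z\subset P(a,b)$ is periodic, with stabilizer $\Gamma$. Let $\Omega$ be an algebraic closure of $\C(Z)$, and let $z=(p_1,\dots,p_n)\in Z(\Omega)$ be the generic point. Minors are minors of $z$. For a minor $M$, the closure $Z_M$ of the image of $Z$ is periodic. We write $\C(M)$ for its function field, and call $M$ \emph{generic} if $Z_M$ is the whole moduli space. The \emph{locus} of a point over a subfield $F\subset\Omega$ is the smallest subvariety containing it that is defined over the algebraic closure of $F$.

Each $\gamma\in\Gamma$ gives an automorphism $\gamma^*$ of $\Omega$ with $\gamma^*z=\gamma z$. For $G\subset W_M$, call an algebraically closed field $F\supset\C(M)$ \emph{$G$-stable} if $\gamma^*F=F$ for all $\gamma$ in a subgroup of finite index in $G\cap\Gamma$. For example, any collection of minors containing $M$ generates a field whose algebraic closure is $W_M$-stable. For such $F$ and $\gamma$, the map
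\[
\theta_\gamma=\phi_\gamma^{-1}\circ\gamma^*
\]
is a semilinear birational self-map of the blow-up $X_M$ over $F$. It is an isomorphism in codimension one and acts on $\Pic$ by $\gamma^{-1}$. It fixes each extra column $p$, so it preserves the locus of $p$ over $F$.

\begin{lemma}\label{l:class}
Suppose $W_M$ is infinite and $F$ is $W_M$-stable. If the locus of an extra column over $F$ is a hypersurface, then its class in $\Pic X_M$ is proportional to $\kappa$.
\end{lemma}

\begin{proof}
The class is fixed by a subgroup of finite index in $W_M$. By \eqref{e:transl} it is orthogonal to the root lattice of an affine minor of $M$ and to all $W_M$-conjugates of that lattice. These span $L_M$, since all simple roots are conjugate.
\end{proof}

In dimension at least four this will leave no hypersurfaces at all.

\begin{lemma}\label{l:noneff}
Let $a\ge5$ and $b\ge4$. For generic $x\in P(a,b)$, no positive rational multiple of $\kappa$ is the class of an effective divisor on $X_x$.
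\end{lemma}

\begin{proof}
We may assume $b=4$. Put $a=r+4$. Such a divisor is given by a form $\Phi$ of degree $d=am/2$ with multiplicity at least $d-m$ at every point, where $m$ is a positive integer. By semicontinuity it suffices to find one $n$-tuple of points for which there is no such form.

Let $Q\subset\PP^3$ be a smooth quadric with rulings $R_1,R_2$, and put $H=R_1+R_2$. Let $Y$ be its blow-up at eight very general points $y_l$, and $C$ the anticanonical curve. Then $C$ is nef, and it is the only irreducible curve orthogonal to $C$ (see (S1) in \S\ref{s:sakai}). For $1\le i\le r$ choose general sections $s_i$ of $R_2$ and $g_i$ of $H+R_2$. They have a single common zero $q_i\notin C$. Use coordinates $(X,w_1,\dots,w_r)$ on $\PP^{a-1}$, where $X$ denotes the coordinates of $\PP^3$. Our points are the $r$ coordinate points of the $w_i$, and the eight points with $X=y_l$ and $w_i=(g_i/s_i)(y_l)$.

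The form $\Phi$ has degree at most $m$ in each $w_i$. Divide it by the largest possible power, say the $k$th, of the equation of $Q$, and restrict to $X\in Q$. Divide the result by the largest possible power $(s_1w_1-g_1)^{j_1}$, substitute $w_1=g_1/s_1$, and multiply by $s_1^{m-j_1}$. We obtain a nonzero polynomial in $w_2,\dots,w_r$ whose coefficients are regular on $Q$ and vanish to order at least $m-j_1$ at $q_1$. Repeat this with $w_2,\dots,w_r$. The vanishing at $q_i$ persists, since the other sections $s_{i'}$ are units there. With $j=\sum j_i$, we end with an effective divisor on $Y$ of class
\[
(d-2k-j)H+(rm-2j)R_2-(d-m-k-j)\textstyle\sum e_l
\]
that has multiplicity at least $m-j_i$ at $q_i$. Its intersection number with $C=2H-\sum e_l$ is $-4d+2rm+8m=0$, so it is a multiple of $C$. Hence $2j=rm$, and some $j_i$ is less than $m$. Then $q_i\in C$, a contradiction.
\end{proof}

\section{Interlude: the translations have no invariant multisection}\label{s:sakai}

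In this section $k$ is an algebraically closed field of characteristic $0$ and $E$ is an elliptic curve over $k$. Put $f=3h-\sum_{i=1}^9e_i\in\Z^{1,9}$. A \emph{root} is a vector of square $-2$ in $f^\perp$. A homomorphism $\chi:f^\perp\to E$ determines an embedding of $C=E$ as a plane cubic and points $q_1,\dots,q_9$ on it. They are characterized by requiring that $q_9=0$ and that each $\alpha\in f^\perp$ restricts to $\chi(\alpha)\in E=\Pic^0C$. Let $Y_\chi$ be the surface obtained by blowing up these points successively on the strict transform of $C$. We call $\chi$ its \emph{period map}. Assume that $\delta=\chi(f)$ has infinite order. We use three standard facts (see \cite{Ha,Sa}).
\begin{itemize}
\item[(S1)] An irreducible curve orthogonal to $C$ is either $C$ or a $(-2)$-curve disjoint from $C$. The surface contains a $(-2)$-curve if and only if $\chi$ kills a root.
\item[(S2)] The group $W(3,6)$ acts birationally on the total space of the family, by changing the marking. A simple reflection is an isomorphism, except that it flops the $(-2)$-curves in the corresponding class. Hence every element is a local isomorphism at each point not lying on a $(-2)$-curve of its fiber, and it sends such points to such points.
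\item[(S3)] $Y_\chi\setminus C$ is simply connected. Indeed its fundamental group is normally generated by a loop around $C$, and this loop is contracted in the last exceptional curve.
\end{itemize}

We consider two families $\mc Y\to B$. In the first, $B=\{\chi:\chi(f)=\delta\}$ and $T=f^\perp$. In the second we also fix a root $\sigma$ and a point $u\in E\setminus\Z\delta$, and we put $B=\{\chi:\chi(f)=\delta,\ \chi(\sigma)=u\}$ and $T=\langle f,\sigma\rangle^\perp$. Then $B$ is a torsor under an abelian variety of dimension $8$ or $7$, and the generic fiber has no $(-2)$-curve. For $v\in T$, the element $t_v$ acts on $B$ by the translation $\chi(\alpha)\mapsto\chi(\alpha)+(\alpha\cdot v)\delta$. Let $A$ be a subgroup of finite index in $\{t_v:v\in T\}$. Since $\delta$ has infinite order, every $A$-orbit in $B$ is Zariski dense.

\begin{proposition}\label{p:nosection}
No irreducible $A$-invariant subvariety of $\mc Y$ is dominant and generically finite over $B$.
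\end{proposition}

\begin{proof}
Suppose $O$ is such a subvariety. We show that $O$ must meet many families of $(-2)$-curves, and then that it cannot. In the first family, all references to $\sigma$ are to be omitted.

\emph{Step 1.} Let $\wt B$ be the normalization of $B$ in $k(O)$. Its branch divisor is $A$-invariant, hence empty. So $\wt B\to B$ is \'etale, $\wt B$ is a torsor under an isogenous abelian variety, and $A$ acts on $\wt B$ by translations with dense orbits. We obtain an equivariant rational map $s:\wt B\dashrightarrow\mc Y$, defined in codimension one.

Call a prime divisor of $\wt B$ \emph{bad} if $s$ sends its generic point to a point on a $(-2)$-curve. By (S2), $A$ permutes the bad divisors. If the curve has class $\beta$, the divisor is a component of $\{\chi(\beta)=0\}$. Let $\Delta$ be the set of roots of $E_8=f^\perp/\Z f$, taken up to sign, that arise in this way.

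\emph{Step 2: $|\Delta|\ge27$.} Let $\mc P$ be the Poincar\'e bundle on $E\times E$. Put $N=(f^\perp/\langle f,\sigma\rangle)\otimes\Q$, and identify it with $(T/\Z f)\otimes\Q$. Sending a product $\lambda\mu$ to the class of $(\chi(\lambda),\chi(\mu))^*\mc P$ embeds $\Sym^2N$ in $\NS(\wt B)_\Q$. Every component of $\{\chi(\beta)=0\}$ has class proportional to the square $\beta\beta$.

Take $\alpha\in T$ and $t_v\in A$ with $\alpha\cdot v=0$, so that $t_v\alpha=\alpha$. Let $\mc L$ be the line bundle on $\mc Y$ that has class $\alpha$ on the fibers and restricts to $(y,\chi(\alpha))^*\mc P$ on $C\times B$, where $y$ is the coordinate on $C=E$. The map $t_v$ is an isomorphism in codimension one, so $t_v^*\mc L\cong\mc L\otimes\mc N$ for a line bundle $\mc N$ pulled back from $B$. On $C\times B$ the map $t_v$ is regular. It changes the origin $q_9$, so by \eqref{e:transl} it replaces $y$ by $y+\chi(v)+c$ with $c$ constant. Hence $\mc N$ has class $v\alpha$.

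Since $s\circ t_v=t_v\circ s$, the bundles $t_v^*s^*\mc L$ and $s^*\mc L\otimes\mc N$ differ by a sum of bad divisors. Translations act trivially on $\NS(\wt B)$. Therefore $v\alpha$ lies in the span of the squares of the elements of $\Delta$. The products $v\alpha$ with $\alpha\cdot v=0$ span the traceless part of $\Sym^2N$, which has dimension $35$ or $27$.

\emph{Step 3.} The set $\Delta$ contains two orthogonal roots. Otherwise the Gram matrix of ten of its elements would have even diagonal entries and odd entries elsewhere. Such a $10\times10$ matrix is invertible modulo $2$, which is impossible in rank $8$.

So there are bad divisors $D_1,D_2$ whose $(-2)$-curves have orthogonal classes $\beta_1,\beta_2$. The images of $\beta_1,\beta_2$ in $N$ are independent, because two orthogonal roots span a plane containing no other roots. Thus $D_1$ and $D_2$ are translates of distinct abelian subvarieties of codimension one, and they meet. Translating both by an element of $A$, we may assume that $s$ is defined at the generic point $\eta$ of a component of $D_1\cap D_2$. Then $s(\eta)$ lies on effective divisors of classes $\beta_1$ and $\beta_2$.

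A root with period zero at $\eta$ lies in the rational span of $\beta_1,\beta_2,\sigma,f$. Modulo $f$, the roots in this span form a system of type $3A_1$, $A_2+A_1$ or $A_3$. None of these lattices has finite index in another, so $\beta_1,\beta_2,\sigma$ are simple roots up to sign, and $\sigma$ occurs in each root with coefficient $0$ or $\pm1$. As $u\notin\Z\delta$ and $\delta$ has infinite order, the only roots with period zero are $\pm\beta_1$ and $\pm\beta_2$. Moreover, an effective divisor orthogonal to $C$ with period zero does not contain $C$. By (S1), our two divisors are therefore irreducible $(-2)$-curves. They are disjoint, a contradiction.
\end{proof}

\section{An extra point is either free or linked}\label{s:free}

We return to the generic point of a periodic variety $Z$. Let $M$ be a good minor of type $(3,6)$ or $(4,4)$. The first type is used only when $a=3$. In the second type the Gale dual of $M$ is also good. By Goppa duality \cite{EP} it consists of the same points on the same curve $C$, embedded by $\mc O_C(\sum p_i-H)$, and the restriction map $L_M\to\Pic^0C$ only changes sign.

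In type $(3,6)$, an extra point $p$ is \emph{ordinary} if $p\notin C$, and $Y_p$ denotes the blow-up of the nine points. It has no $(-2)$-curve, because $M$ is unnodal and all roots are conjugate to $e_1-e_2$.

In type $(4,4)$, an extra point $p$ is \emph{ordinary} if $p\notin C$, the quadric through $M$ and $p$ is smooth, and its blow-up $Y_p$ at the eight points has no $(-2)$-curve. Order the rulings and project from one of the points. This exhibits $Y_p$ as a surface $Y_\chi$. The difference $\sigma$ of the rulings is a root, $L_M=\langle f,\sigma\rangle^\perp$, and $u_p=\chi(\sigma)$ is not in $\Z\delta$. Given $M$, the point $u_p$ determines the quadric up to finitely many choices.

For $w\in W_M$, the map $\phi_w$ restricts to an isomorphism from $Y_p$ to the corresponding surface for $wz$, and this acts on $\Pic Y_p$ by $w$. It suffices to check this for $s_0$ in $\PP^3$. The quadric is $\sum_{i<j}c_{ij}X_iX_j$, and no $c_{ij}$ vanishes, since a line $p_ip_j$ on it would give a $(-2)$-curve. So $Y_p$ is disjoint from the six lines flopped by $s_0$. The transformed quadric has the same determinant, so it is smooth.

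Let $A_M\subset W_M$ be the group of translations. Let $k\subset\Omega$ be the algebraic closure of the field of rational functions on $Z$ that are invariant under some subgroup of finite index in $A_M\cap\Gamma$. That field is finitely generated, so one such subgroup fixes all of it. By the previous paragraph, $E=\Pic^0C$, the point $\delta$ and the points $u_p$ for all ordinary $p$ are defined over $k$. Let $F_0$ be the algebraic closure of $k\cdot\C(M)$. It is $A_M$-stable, and every $Y_p$ is defined over it.

For $p$ ordinary, the pair $(\chi,p)$ is an $\Omega$-point of one of the families $\mc Y\to B$ of \S\ref{s:sakai}. It is determined by $z$ up to finitely many choices, so its locus over $k$ is invariant under a subgroup of finite index in $A_M$. The density of orbits in $B$ and Proposition~\ref{p:nosection} give:
\begin{equation}\label{e:generic}
\text{$\chi$ is generic in $B$ over $k$, and $p$ is generic in $Y_p$ over $F_0$.}
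\end{equation}

Two distinct ordinary extra points $p,p'$ are \emph{linked} (relative to $M$) if some isomorphism $Y_p\to Y_{p'}$ takes $p$ to $p'$.

\begin{proposition}\label{p:free}
Let $p$ be an ordinary extra point, and suppose that every other extra point is ordinary or lies on $C$. Then either $p$ is linked to another extra point, or $p$ is generic in $Y_p$ over the field generated by $F_0$ and the minor that omits only the row or column of $p$.
\end{proposition}

\begin{proof}
Starting from $F_0$, adjoin the other extra points one at a time. Then adjoin, one at a time, the minors $M+p'+p''$ with $p'$ a row and $p''$ a column, both different from $p$. Take the algebraic closure at each step. This gives a chain of $A_M$-stable fields ending with the one in the statement. A step of the first kind has transcendence degree at most $2$, and at most $1$ if the point lies on $C$. A step of the second kind adds one matrix entry, so it has transcendence degree at most $1$.

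Let $F$ be a field in the chain. The maps $\theta_\gamma$ of \S\ref{ss:generic} are semilinear automorphisms of $Y_p$ over $F$. A curve with finite orbit under them is orthogonal to $C$ by \eqref{e:transl}, so it equals $C$ by (S1). Hence the locus of $p$ over $F$ is never a curve. By \eqref{e:generic} it starts as $Y_p$.

Suppose it drops to a point on passing from $F$ to the next field. That step must adjoin an ordinary point $p'$ that is generic in $Y_{p'}$ over $F$. The locus of $(p,p')$ over $F$ is then an invariant surface in $Y_p\times Y_{p'}$, generically finite over both factors. Its branch curves have finite orbit, so each projection is unramified outside $C$. By (S3) both projections are birational. The curves contracted by the resulting birational map, or by its inverse, also have finite orbit. Since $C$ is not rational, there are none, and the map is an isomorphism.
\end{proof}

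\begin{lemma}\label{l:link}
Suppose $M+p$ is generic. Then $Y_p$ has no nontrivial automorphism. If $p$ is linked to $p'$, then:
\begin{enumerate}
\item[(a)] the isomorphism $Y_p\to Y_{p'}$ is the identity on $L_M$;
\item[(b)] $p'$ is algebraic over $\C(M+p)$;
\item[(c)] $M$ has type $(4,4)$, and if $p,p'$ are columns they lie on different quadrics through $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The period map of $Y_p$ is injective, and $E$ has no automorphisms other than $\pm1$. An isomorphism $\psi:Y_p\to Y_{p'}$ respects the period maps up to sign. So does the identity of $L_M$. Hence $\psi_*=\pm1$ on $L_M$, and the sign is $+$ because $\psi_*f=f$. This proves (a).

In the same way an automorphism of $Y_p$ is trivial on $f^\perp$. It is then trivial on $\Pic Y_p$, so it is a projective transformation fixing nine general points, and is the identity. Part (c) follows because $p\ne p'$. Finally, $u_{p'}$ is a period of $Y_p$, so the quadric of $p'$ is algebraic over $\C(M+p)$. So is $\psi$, being unique. This proves (b).
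\end{proof}

\section{Nine points in space, and points in the plane}\label{s:plane}

\begin{proposition}\label{p:basic}
Let $Z$ be periodic in $P(3,7)$ or $P(4,5)$. If its generic point is $M+p$ with $M$ good and $p$ ordinary, then $Z$ is the whole space.
\end{proposition}

\begin{proof}
Both spaces have dimension $12$. By \eqref{e:generic}, $\dim Z=\operatorname{trdeg}(k/\C)+\dim B+2$. So it suffices to find another decomposition $M'+p'$ of the same kind whose invariants $(E',\delta')$, respectively $(E',\delta',u')$, are algebraically independent.

Write the blow-up of $Y_p$ at $p$ as the blow-up of the plane at $q_1,\dots,q_{10}$. In the second case we project from $p_1$, so that $\sigma=e_1-e_2$ and $q_3,\dots,q_{10}$ are the images of $p_2,\dots,p_9$. Let $M'+p'$ be obtained by exchanging the last two points. Its curve $C'$ is the cubic through $q_1,\dots,q_8,q_{10}$.

By \eqref{e:generic}, $C'$ is a generic member of the pencil through $q_1,\dots,q_8$, and $q_{10}$ is generic on $C'$. So $C'$ is smooth. It does not contain $q_9$, which is not the base point of the pencil because $\delta\ne0$. The point $\delta'$ is generic in $\Pic^0C'$ over the field of $q_1,\dots,q_8$ and $C'$. Hence a root with period zero on $C'$ is a root of the blow-up of $q_1,\dots,q_8$, and that surface has no $(-2)$-curve. So $M'$ is good and $p'$ is ordinary.

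It remains to see that $E'$, respectively $(E',u')$, is generic. By \eqref{e:generic}, the points $q_1,\dots,q_8$ are generic on $C$, subject in the second case to $q_1-q_2=u$. Take any smooth cubic with two general marked points. Move it by a general projective transformation that takes the marked points to $q_1,q_2$. It meets $C$ in seven further distinct points, and six of them can serve as $q_3,\dots,q_8$. So the irreducible variety of tuples $(q_1,\dots,q_8,C')$ dominates the moduli space of pairs $(E',u')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plane}]
Let $Z\subset P(3,b)$ be any periodic variety containing $x$, for instance a component of the orbit closure. Its generic point does not lie on a cubic, and it has a good minor if $x$ has one.

(b) Suppose the generic point has a good minor. Some point is off its cubic, so by Proposition~\ref{p:basic} there is a generic minor $N$ with ten points. There are no links, by Lemma~\ref{l:link}(c). By Proposition~\ref{p:free}, each point of $N$ is therefore generic in $\PP^2$ over all the other $n-1$ points. Consequently any point outside $N$ forms a generic minor with nine points of $N$, and the same conclusion applies to it. Hence $Z=P(3,b)$.

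(a) We may now suppose that no nine points of $z$ are good. Then $M=\{p_1,\dots,p_9\}$ has $\dim Z_M\le9$. Suppose that $\dim Z\ge10$.

We first make an observation. Any eight of the points form a set $J$ whose blow-up is a del Pezzo surface of degree one. Its anticanonical pencil has irreducible members and a base point $o$. Suppose a point $p$ has as its locus a curve $G$, over a field of definition of $J$, and that $G$ is not a member of the pencil. The member through $p$ is smooth, and $J+p$ is not good, so $p-o$ is torsion. This has two consequences.
\begin{enumerate}
\item[(i)] The class of $G$ on the del Pezzo surface is proportional to $K$. Indeed $G+(G\cdot K)K$ restricts to a torsion class on the generic member, and this restriction is injective on $K^\perp$.
\item[(ii)] $G$ is smooth at each of its points, other than $o$, that is a smooth point of a member. Indeed the torsion subschemes of the group scheme of smooth points are \'etale over $\PP^1$.
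\end{enumerate}

Say that an extra point $p$ \emph{moves} if its locus $G_p$ over $\C(M)$ has positive dimension. Some point moves. Its locus is not $\PP^2$, since otherwise $p_1,\dots,p_8,p$ would be good. By Lemma~\ref{l:class}, $G_p$ is a curve of degree $3m$ with multiplicity $m$ at each point of $M$.

Suppose $m\ge2$, and take $J=\{p_1,\dots,p_8\}$. Then $p_9\ne o$, since otherwise there is no irreducible curve in this class. Also $p_9$ is a smooth point of its cubic, because $M$ is unnodal. This contradicts (ii). So the locus of every moving point is a cubic through $M$.

Next we find a moving point $p$ and a point $q\notin G_p$ such that $p$ is still generic on $G_p$ over $\C(M+q)$. If $M$ lies on only one cubic, take any moving $p$ and any $q$ off that cubic; such a $q$ does not move. If $M$ is the base locus of a pencil, then $\dim Z_M\le8$, so there are two moving points $p,p'$ that are independent over $\C(M)$. If $G_p\ne G_{p'}$, take $q=p'$. Otherwise take $q\notin G_p$. It has transcendence degree at most one, so it is independent of one of $p,p'$.

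Now take $J=\{p_1,\dots,p_7,q\}$. The cubic $G_p$ has class $3h-e_1-\dots-e_7$, which contradicts (i).
\end{proof}

\section{Links come from the Veronese surface}\label{s:links}

For the rest of the paper we assume that \emph{$a,b\ge4$, $n\ge9$, and every basic minor of $Z$ is generic.} Every minor of type $(4,4)$ is then good, and all of its extra points are ordinary. Links always refer to minors of this type.

\begin{corollary}\label{c:three}
Let $p$ be an extra column of a minor $M$ of type $(4,4)$, and let $V\subset\PP^{a-1}$ be its locus over the other $n-1$ points. The projection of $V$ to the $\PP^3$ of $M$ is all of $\PP^3$, or the quadric through $M$ and $p$, or a point. The last case occurs exactly when $p$ is linked to another extra point.
\end{corollary}

\begin{proof}
If $p$ is not linked, the projection contains the quadric by Proposition~\ref{p:free}. If it is linked, apply Lemma~\ref{l:link}(b).
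\end{proof}

\begin{lemma}\label{l:glue}
Suppose that $(a,b)$ is $(4,6)$, $(4,7)$ or $(5,5)$, and that $\dim Z=12$. Then $(a,b)=(4,6)$ and $Z=\Ver^*(4,6)$.
\end{lemma}

\begin{proof}
For a basic minor $N$, let $S_N$ be the blow-up of its quadric at all nine points. It is the blow-up of ten generic points of the plane, so it has no nontrivial automorphism \cite{Hi,Ko}. Restriction of classes gives an isometric embedding $\iota_N$ of $L_N$ in the unimodular lattice $K^\perp\subset\Pic S_N$, which has rank $10$.

The variety $Z$ is generically finite over each basic minor. By Corollary~\ref{c:three}, applied to minors with ten points, any two extra points of any minor $M$ of type $(4,4)$ are linked. So two basic minors $N,N'$ containing $M$ have isomorphic surfaces. By Lemma~\ref{l:link}(a), $\iota_N$ and $\iota_{N'}$ agree on $L_M$. The isomorphisms are unique, so they identify all the $S_N$ with one surface $S$.

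Let $\alpha$ be a simple root. Any two basic minors whose lattices contain $\alpha$ are joined by a chain in which consecutive terms share a minor of type $(4,4)$ whose lattice contains $\alpha$. For $a=4$, change the deleted points one at a time. For $(5,5)$, alternate between deleting a point and projecting from a point. So $\iota(\alpha)=\iota_N(\alpha)$ does not depend on $N$. Any two simple roots lie in a common $L_N$, obtained by deleting points that occur in neither. Hence $\iota:L\to K^\perp$ is isometric.

For $(4,7)$ the lattice $L$ is nondegenerate of rank $11$. For $(5,5)$ it has rank $10$ and discriminant $\pm5$, and $5$ is not a square. So $(a,b)=(4,6)$.

We claim that there is only one such $Z$. Let $N$ omit $p_{10}$ and let $N'$ omit $p_9$. The lattice $\iota(L_N)$ spans the hyperplane $\sigma^\perp$ in $K^\perp$. The vector $\iota(e_9-e_{10})$ has square $-2$ and prescribed products with this hyperplane. It is therefore one of two vectors, which are exchanged by swapping the rulings. So we can mark $S$ in such a way that $\iota$ is a fixed map, independent of $Z$.

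The pair $(S,\iota|_{L_{N'}})$ determines $N'$. Indeed it determines the root $\pm\sigma'$ orthogonal to $\iota(L_{N'})$. The hyperplane class and the exceptional classes of $N'$ are orthogonal to $\sigma'$, and are then determined by their products with $K$ and $\iota(L_{N'})$. The minors $N$ and $N'$ determine $z$. Thus $z$ is the image of the generic point of $P(3,7)$ under a map that does not depend on $Z$, which proves the claim.

By Lemma~\ref{l:loci}, $\Ver^*(4,6)$ satisfies all the hypotheses on $Z$. So it equals $Z$.
\end{proof}

\begin{proposition}\label{p:links}
\begin{enumerate}
\item[(a)] A row is never linked to a column.
\item[(b)] If two columns are linked, then $b=6$, and $Z_N=\Ver^*(4,6)$ for every minor $N$ of type $(4,6)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We may assume $(a,b)=(5,5)$. The locus $V\subset\PP^4$ of the linked column projects to a point from one of the other points. So it is a point or a line. A line would project to a line from another point, contrary to Corollary~\ref{c:three}. Hence $\dim Z=12$, which contradicts Lemma~\ref{l:glue}.

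(b) If columns $p,p'$ are linked relative to $M$, the minor $M+p+p'$ has dimension $12$ by Lemma~\ref{l:link}(b). So it is $\Ver^*(4,6)$.

Suppose $b\ge7$. Enlarge this minor, say $p_1,\dots,p_{10}\in\PP^3$, by a point $p_{11}$. The point $p_{10}$ is algebraic over the others. Relative to $\{p_1,\dots,p_7,p_{11}\}$ it is therefore linked to $p_8$ or to $p_9$, say to $p_8$. The minor omitting $p_9$ then has dimension $12$, so $p_{11}$ is algebraic over $p_1,\dots,p_8,p_{10}$. Our minor of type $(4,7)$ thus has dimension $12$, contradicting Lemma~\ref{l:glue}. So $b=6$.

Let $V$ be the locus of $p$ over the other points, and suppose that it projects to a point from a set $I$ of $a-4$ of them. Let $I'\not\ni p$ differ from $I$ in one element. The projection of $V$ from $I\cap I'$ has dimension at most one, so by Corollary~\ref{c:three} the projection from $I'$ is also a point. By (a), $p$ is then linked to a column in the minor defined by $I'$. Continuing in this way, we see that every minor of type $(4,6)$ that retains $p$ is $\Ver^*(4,6)$. Every point of such a minor is itself linked, and can take the role of $p$. This gives all the minors of type $(4,6)$.
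\end{proof}

\section{The orbit closures in dimension at least three}\label{s:main}

\subsection{A surface whose projections are quadrics has minimal degree}
We use the following theorem of Castelnuovo (see \cite{Za}). A nondegenerate irreducible variety of codimension $c$ lies on at most $\binom{c+1}2$ independent quadrics, with equality exactly when it has minimal degree $c+1$. In that case the quadrics generate its ideal. By del Pezzo's classification, a surface of minimal degree is a smooth scroll, a cone over a rational normal curve, or the Veronese surface.

\begin{lemma}\label{l:mindeg}
Let $a\ge4$. Let $V\subset\PP^{a-1}$ be an irreducible surface, and let $p_1,\dots,p_m$ be in linearly general position, with $m\ge a+4$. Suppose that the projection of $V$ from any $a-4$ of the points is a smooth quadric that contains the images of the others, but no line joining two of them. Then $V$ is a smooth surface of minimal degree containing all the points.
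\end{lemma}

\begin{proof}
We use induction on $a$, the case $a=4$ being trivial. Let $a\ge5$. The projection $V_i$ of $V$ from $p_i$ is smooth of minimal degree. The cone $T_i$ over it with vertex $p_i$ contains $V$ and all the points.

Suppose $V$ lies in a hyperplane $\Pi$. Each $V_i$ is nondegenerate, so $p_i\notin\Pi$ and $T_i\cap\Pi=V$. The lines $p_1p_2$, $p_1p_3$, $p_2p_3$ then meet $\Pi$ in three distinct collinear points of $V\cong V_1$. Since $V_1$ is cut out by quadrics, it contains the line joining the images of $p_2$ and $p_3$. Projecting further contradicts the hypothesis. So $V$ is nondegenerate.

Let $U_i$ be the space of quadrics containing $T_i$. It has dimension $\binom{a-3}2$. Put $U=\sum U_i$. For $i\ne1$, the threefold $T_i$ is smooth at $p_1$, and its tangent $\PP^3$ there contains $p_i$. These tangent spaces are not all equal. So the differentials at $p_1$ of the quadrics in $U$ span a space of dimension at least $a-3$. The quadrics in $U_1$ are singular at $p_1$. Hence
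\[
\dim U\ge\tbinom{a-3}2+(a-3)=\tbinom{a-2}2 .
\]
By Castelnuovo's theorem, $V$ has minimal degree and is cut out by $U$. So it contains all the points. It is not a cone, because the $V_i$ are smooth surfaces of degree at least two.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Let $Z$ be a component of the closure of $Wx$ that contains $x$. Being ordinary is a countable intersection of open conditions, so the basic minors of the generic point of $Z$ are ordinary. By Proposition~\ref{p:basic} they are generic. The varieties in the table are $W$-invariant, so it suffices to prove the last assertion of the theorem. We use induction on $n$, the case $n=9$ being trivial. Let $n\ge10$.

\medskip\noindent\emph{Case 1: there are no links.} By Gale duality we may assume $b\ge a$, so $b\ge5$. Build up the matrix from a basic minor, one row or column at a time. By Corollary~\ref{c:three} and its dual, each step adds at least $2$ to the dimension. Thus
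\begin{equation}\label{e:dim}
\dim Z\ge2n-6,
\end{equation}
and the corresponding bound holds for every minor that contains a basic minor.

Suppose some point has a two-dimensional locus $V$ over the others. By Corollary~\ref{c:three}, the projection of $V$ from any $a-4$ of the other points is a smooth quadric. It contains any eight of the remaining points, and no line through two of them. By Lemma~\ref{l:mindeg}, all $n$ points lie on a smooth scroll or a Veronese surface. Then \eqref{e:dim} and Lemma~\ref{l:loci} give $Z=\Scr(a,b)$.

Otherwise every point has a locus of dimension at least $3$ over the others. The same is then true in the variety $Z'$ obtained by deleting $p_n$. We claim that $Z'=P(a,b-1)$. If $n=10$, this is a basic minor. If $n>10$, then $b\ge6$, and the minor obtained by deleting two points contains a basic minor. Applying \eqref{e:dim} to it gives
\[
\dim Z'\ge2(n-2)-6+3>2(n-1)-6,
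\]
and the claim follows from the inductive hypothesis.

Let $d\ge3$ be the dimension of the locus of $p_n$. If $d<a-1$, the projection of this locus to a suitable set of $d+2$ coordinates is a hypersurface. These rows, together with the other $b-1$ columns, form a generic minor of type $(d+2,b-1)$. By Lemma~\ref{l:class}, the class of the hypersurface is proportional to $\kappa$. Since $d+2\ge5$ and $b-1\ge4$, this contradicts Lemma~\ref{l:noneff}. So $d=a-1$ and $Z=P(a,b)$.

\medskip\noindent\emph{Case 2: there is a link.} By Proposition~\ref{p:links}(a) and Gale duality, we may assume that two rows are linked. By the dual of Proposition~\ref{p:links}(b), $a=6$ and any ten of the points form a generic point of $\Ver(6,4)$. If $b=4$ we are done, so let $b\ge5$.

Suppose first that no two columns are linked. The locus $V$ of $p_n$ over the other points has dimension at least $2$. By Lemma~\ref{l:loci}(b), it lies in one of the finitely many Veronese surfaces through any nine of the other points. So $V$ is that surface, and it contains all the points. Thus $Z\subset\Ver(6,b)$. Adding columns to a minor of type $(6,4)$ gives
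\[
\dim Z\ge12+2(b-4)=2n-8,
\]
so $Z=\Ver(6,b)$.

Suppose finally that two columns are linked as well. Then $a=b=6$. A minor of type $(6,5)$ has linked rows and no linked columns, so it is $\Ver(6,5)$ by the previous paragraph. Apply this to the minors omitting $p_{11}$ and omitting $p_{12}$. In both, the Veronese surface is the locus of $p_{10}$ over $p_1,\dots,p_9$. So all twelve points lie on one Veronese surface. Its projection from any two of them is a quadric containing the other ten. This contradicts Lemma~\ref{l:link}(c).

\medskip
It remains to check that every row of the table occurs and has the stated dimension. By Lemma~\ref{l:loci}(c), each variety in the table can be taken as $Z$. The variety $\Ver(6,b)$ has linked rows, since its minors of type $(6,4)$ have dimension $12$. So it falls under Case 2 and has dimension $2n-8$. The variety $\Scr(a,b)$ has no links, by Lemma~\ref{l:link}(c), Lemma~\ref{l:loci}(a) and Proposition~\ref{p:links}(a). So it has dimension $2n-6$ by \eqref{e:dim}. The same two lemmas show that $\Scr$ contains neither $\Ver$ nor $\Ver^*$, and the end of Case 2 shows that $\Ver(6,6)\ne\Ver^*(6,6)$. A very general point of any variety in the table is unnodal, has ordinary basic minors, and lies in no smaller variety of the table. Its orbit is therefore dense in that variety.\qed

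\end{document}
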